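\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\ve{\varepsilon}
\def\sgn{\operatorname{sgn}}
\def\Law{{\mathcal L}}

\title[The Chevet-type inequality for Weibull variables]{An elementary proof of the Chevet-type inequality for Weibull variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lata{\l}a and Strzelecka extended Chevet's two-sided inequality to matrices with iid symmetric Weibull entries of shape $r\in[1,2]$, with constants independent of $r$. Their argument rests on Talagrand's majorizing measure theorems for Gaussian and Weibull processes. We give a short self-contained proof which needs only convexity and basic properties of relative entropy. Its core is an explicit coupling of two exponential random variables on the line.
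\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Chevet-type bounds}

Chevet's inequality \cite{Ch} describes the Gaussian width of a tensor product in terms of its factors. For a nonempty bounded set $U\subset\er^d$ and iid standard Gaussian variables $g_i$, put
\[
G(U)=\Ex\sup_{u\in U}\sum_{i\le d}g_iu_i,\qquad |U|_p=\sup_{u\in U}\|u\|_p.
\]
For $S\subset\er^m$ and $T\subset\er^n$, let $S\otimes T\subset\er^{mn}$ consist of the matrices $s\otimes t=(s_it_j)_{i,j}$ with $s\in S$, $t\in T$. The inequality reads
\begin{equation}\label{eq:chevet}
G(S\otimes T)\sim |S|_2\,G(T)+|T|_2\,G(S).
\end{equation}
Throughout, $a\lesssim b$ means that $a\le Cb$ with an absolute constant $C$, and $a\sim b$ means that both $a\lesssim b$ and $b\lesssim a$.

Gin\'e, Marcus and Zinn \cite{GMZ} found an analogue of \eqref{eq:chevet} for stable variables. Adamczak, Lata{\l}a, Litvak, Pajor and Tomczak-Jaegermann \cite{ALLPT} obtained an upper bound for exponential ones. Lata{\l}a and Strzelecka \cite{LS} then determined the exact order for symmetric Weibull variables with parameter $r\in[1,2]$, that is, for symmetric $X$ with $\Pr(|X|\ge x)=e^{-x^r}$, $x\ge0$. For independent copies $X_i$ of such a variable we write
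\[
W_r(U)=\Ex\sup_{u\in U}\sum_{i\le d}X_iu_i,\qquad r^*=\frac r{r-1}\in[2,\infty].
\]
The aim of this note is a simpler proof of their result.

\begin{thm}[{\cite[Theorem~1]{LS}}]\label{thm:main}
If $r\in[1,2]$ and the sets $S\subset\er^m$, $T\subset\er^n$ are nonempty and bounded, then
\begin{align*}
W_r(S\otimes T)
&\sim |S|_{r^*}W_r(T)+|T|_{r^*}W_r(S)+G(S\otimes T)\\
&\sim |S|_{r^*}W_r(T)+|T|_{r^*}W_r(S)+|S|_2\,G(T)+|T|_2\,G(S).
\end{align*}
\end{thm}

The deduction in \cite{LS} is brief, but it starts from \eqref{eq:chevet} and from two deep theorems of Talagrand \cite{Ta87,Ta94} (see also \cite{LT}), which express the widths through chaining functionals:
\begin{equation}\label{eq:talagrand}
G(U)\sim\gamma_2(U,\|\cdot\|_2),\qquad
W_r(U)\sim\gamma_2(U,\|\cdot\|_2)+\gamma_r(U,\|\cdot\|_{r^*}).
\end{equation}
The difficulty lies in the lower bounds in \eqref{eq:talagrand}. Their classical proofs combine a Sudakov-type minoration, concentration of measure and a partitioning scheme. We use none of these tools, and we assume neither \eqref{eq:chevet} nor \eqref{eq:talagrand}.

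\subsection{Comparison of suprema}

Both directions of Theorem~\ref{thm:main} follow from one comparison principle.

\begin{thm}\label{thm:comparison}
Let $X_1,\dots,X_d$ be independent symmetric Weibull variables with parameters $r_1,\dots,r_d\in(1,2]$, and let
\[
\Phi(x)=\sum_{i\le d}\bigl(x_i^2\vee|x_i|^{r_i^*}\bigr),\qquad x\in\er^d.
\]
Let $U\subset\er^d$ be finite and nonempty, and let $Z=(Z_x)_{x\in U}$ be a centered process such that
\begin{equation}\label{eq:increments}
\ln\Ex e^{\lambda(Z_x-Z_y)}\le\Phi\bigl(\lambda(x-y)\bigr)\qquad\text{for all }x,y\in U,\ \lambda>0.
\end{equation}
Then $\Ex\max_{x\in U}Z_x\lesssim\Ex\max_{x\in U}\sum_{i\le d}X_ix_i$.
\end{thm}

This statement is not new, as it can be derived from \cite{LT} by generic chaining. Our contribution is its direct proof, which consists of a one-dimensional coupling (Lemma~\ref{lem:coupling}) and a telescoping sum.

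The closest earlier work is the information-theoretic approach to majorizing measures. Liu \cite{Liu} characterized Gaussian widths by a rate--distortion integral, fixing the law of the index as Fernique had done. Zadik \cite{Za} proved the Gaussian lower bound by Bayesian estimation in additive noise. See Pathak and Zhivotovskiy \cite{PZ} for an extension to some non-Gaussian vectors, and Liu and Zadik \cite{LZ} for Bernoulli processes. Hu, Wang and Wu \cite{HWW} and Bednorz, Martynek and Meller \cite{BMM} treat all log-concave tails, but both papers take the exponential case of \eqref{eq:talagrand} as an input.

From this line of work we borrow posterior resampling and the functional $R$ of Section~\ref{sect:comparison}, in the form used in \cite{HWW}. Telescoping a penalized supremum over scales is van Handel's interpolation method \cite{vH}. Lemma~\ref{lem:upper} is one step of chaining with mutual information, as in \cite{AAV,Liu,Liu2}. Building a coupling one coordinate at a time is familiar from the transportation inequalities of Marton \cite{Ma} and Talagrand \cite{Ta96}. The triangle inequality for tensors in Section~\ref{sect:chevet} is the one used in \cite{ALLPT,LS}. To our knowledge the new ingredient is Lemma~\ref{lem:coupling}, which does the work of both minoration and concentration, uniformly in $r$.

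We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:comparison} in Section~\ref{sect:chevet}, and prove Theorem~\ref{thm:comparison} in Section~\ref{sect:comparison}.

\section{Proof of the Chevet-type bound}\label{sect:chevet}

Below, $\ve,\ve_i$ are independent random signs. The quantity $\Ex\max_{u\in U}\sum_i\ve_i\alpha_iu_i$ is even and convex in each $\alpha_i$, hence nondecreasing in $|\alpha_i|$. We refer to this as the contraction principle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call the three expressions in the statement $Q_1,Q_2,Q_3$, in order of appearance. We show that $Q_1\lesssim Q_3\lesssim Q_2\lesssim Q_1$. By approximation we may take $S$ and $T$ finite, and we may assume that neither equals $\{0\}$. A Weibull variable has the form $\ve E^{1/r}$ with $E$ standard exponential, so $Q_1,Q_2,Q_3$ are continuous in $r\in[1,2]$. Our constants are absolute, so it suffices to treat $r>1$.

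For $p\in\{2,r^*\}$, the identity $s\otimes t-s'\otimes t'=(s-s')\otimes t+s'\otimes(t-t')$ gives
\begin{equation}\label{eq:tensor}
\|s\otimes t-s'\otimes t'\|_p^p\le\bigl(2|T|_p\|s-s'\|_p\bigr)^p+\bigl(2|S|_p\|t-t'\|_p\bigr)^p
\end{equation}
for $s,s'\in S$ and $t,t'\in T$. Let $X_{i,j}$ be iid Weibull variables with parameter $r$, and index the process $\sum_{i,j}X_{i,j}s_it_j$ by the points
\[
4\bigl(|T|_2\,s,\ |S|_2\,t,\ |T|_{r^*}s,\ |S|_{r^*}t\bigr)\in\er^{2(m+n)}.
\]
Assign the parameter $2$ to the first $m+n$ coordinates and $r$ to the others. Then \eqref{eq:increments} holds by \eqref{eq:tensor} and Lemma~\ref{lem:laplace} below, so Theorem~\ref{thm:comparison} yields
\[
Q_1\lesssim |T|_2W_2(S)+|S|_2W_2(T)+|T|_{r^*}W_r(S)+|S|_{r^*}W_r(T).
\]
The variable $E^{1/2}$ has the law of $((g_1^2+g_2^2)/2)^{1/2}$, which is at most $|g_1|+|g_2|$. Hence $W_2\le2G$ by the contraction principle, and $Q_1\lesssim Q_3$.

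For $t\in T$ we have $\|t\|_2G(S)=G(S\otimes\{t\})\le G(S\otimes T)$, and the same holds with $S$ and $T$ exchanged. Thus $Q_3\le2Q_2$.

Finally, we use Theorem~\ref{thm:comparison} in $\er^{mn}$ with all parameters equal to $r$. The canonical Gaussian process satisfies \eqref{eq:increments}, so $G(S\otimes T)\lesssim Q_1$. Fix a nonzero $t\in T$. Since $\|t\|_{r^*}\le\|t\|_2$, Lemma~\ref{lem:laplace} shows that $Z_{s\otimes t}=\frac14\|t\|_{r^*}\sum_iX_{i,1}s_i$ satisfies \eqref{eq:increments} on $S\otimes\{t\}$. Therefore
\[
\|t\|_{r^*}W_r(S)\lesssim W_r(S\otimes\{t\})\le Q_1.
\]
Maximizing over $t$, and then exchanging $S$ and $T$, we get $Q_2\lesssim Q_1$.
\end{proof}

It remains to check the standard estimate used above.

\begin{lem}\label{lem:laplace}
If $X_1,\dots,X_d$ are iid symmetric Weibull variables with parameter $r\in(1,2]$, then $\ln\Ex\exp(\sum_ia_iX_i)\le\|2a\|_2^2+\|2a\|_{r^*}^{r^*}$ for every $a\in\er^d$.
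\end{lem}

\begin{proof}
By independence we may take $d=1$. We have $\Ex X^{2k}=\Gamma(1+2k/r)\le(2k)!$, so for $|a|\le1/2$ we get $\Ex e^{aX}\le(1-a^2)^{-1}\le e^{4a^2}$. If $|a|>1/2$, put $b=|2a|^{r^*}>1$. Young's inequality gives $|aX|\le(|X|^r+b)/2$, and $\Ex e^{|X|^r/2}=2$. Hence
$\Ex e^{aX}\le\frac12+\frac12\Ex e^{|aX|}\le\frac12+e^{b/2}\le e^b$.
\end{proof}

\section{Proof of the comparison theorem}\label{sect:comparison}

We write $\Law$ for the law, $D$ for relative entropy, $H$ for Shannon entropy and $I$ for mutual information, with natural logarithms. Every mutual information below has an argument with finitely many values, so it is finite. Apart from the chain rule and the data processing inequality, we need three textbook facts (see, e.g., \cite{PW}):
\begin{gather}
I(V;V')\le\Ex D\bigl(\Law(V'\mid V)\,\|\,\nu\bigr),\quad\text{with equality for }\nu=\Law(V'),\label{eq:info}\\
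\int f\,d\nu\le D(\nu\,\|\,\nu')+\ln\int e^f\,d\nu',\label{eq:gibbs}\\
I(V;V'\mid V'')\le H(V')\le\Ex f(V')+\ln\sum_ke^{-f(k)}\quad\text{for discrete }V'.\label{eq:entropy}
\end{gather}
Here $\nu,\nu'$ are arbitrary probability measures and $f$ is any function for which the expressions are defined. We enlarge the probability space whenever necessary.

For $r\in(1,2]$ define
\[
\varphi(x)=x^2\vee|x|^{r^*},\quad
\psi(x)=|x|\vee|x|^{r^*},\quad
F(y)=\sgn(y)\bigl(|y|\wedge|y|^{1/r}\bigr),\quad
N(y)=y^2\wedge|y|.
\]
These functions are chosen so that $N(y)=xF(y)=\varphi(x)$ when $x\ge0$ and $y=\psi(x)$. By monotonicity, for $x,y\ge0$,
\begin{equation}\label{eq:order}
N(y)\le xF(y)\le\varphi(x)\quad\text{if }y\le\psi(x),
\end{equation}
and both inequalities are reversed if $y\ge\psi(x)$. In either case $xF(y)\le\varphi(x)+N(y)$. Since $F$ is odd, increasing, and concave on $[0,\infty)$, we have $|F(a)-F(b)|\le2F(|a-b|)$. Thus
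\begin{equation}\label{eq:young}
|x|\,|F(a)-F(b)|\le2\varphi(x)+2N(a-b)\qquad\text{for all }x,a,b\in\er.
\end{equation}

From now on an exponential variable is one with density $\frac12e^{-|x|}$. The next lemma moves such a variable, without changing its law, so that it becomes correlated with a given variable $\tau$. The correlation controls both the size of the move and the information needed to approximate $\tau$.

\begin{lem}\label{lem:coupling}
Let $\tau$ be a real random variable with finitely many values, and let $\xi$ be an exponential variable independent of $\tau$. From $\tau$, $\xi$ and independent randomness one can construct an exponential variable $\eta$ and a variable $w$ with finitely many values such that
\[
I\bigl(\tau;(\eta,w)\bigr)+\Ex\varphi(\tau-w)+\Ex N(\eta-\xi)\le K\,\Ex\tau F(\eta),\qquad K=2^{13}.
\]
\end{lem}

\begin{proof}
Adding a constant to $\tau$ and $w$ changes neither side, so we assume that $0$ is the smallest median of $\tau$. Consider the nondecreasing function
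\[
h(x)=\sgn(x)\bigl(\psi(x)\wedge L\bigr).
\]
Here $L=\infty$ if $\Ex e^{\psi(\tau)}\le4$, and otherwise $L\in(1,\infty)$ is determined by $\Ex e^{|h(\tau)|}=4$. Put $Y=\xi+h(\tau)$, let $\tau'$ be a conditionally independent copy of $\tau$ given $Y$, and set
\[
\eta=Y-h(\tau'),\qquad w=\sgn(\tau)\lfloor|\tau|\rfloor\mathbf 1_{\{\psi(\tau)>L\}}.
\]
The pairs $(\tau,\xi)$ and $(\tau',\eta)$ are exchangeable, so $\eta$ is exponential. We compare both sides of the assertion with $\sigma=\Ex\tau F(h(\tau))$.

\emph{The right-hand side.} Since $\Ex\tau F(\xi)=0$, exchangeability gives
\begin{equation}\label{eq:gain}
\Ex\tau F(\eta)=\tfrac12\Ex(\tau-\tau')\bigl(F(\eta)-F(\xi)\bigr).
\end{equation}
The last integrand is nonnegative, because $\eta-\xi=h(\tau)-h(\tau')$. By Bayes' formula, the triangle inequality and the Cauchy--Schwarz inequality,
\[
\Pr(\tau'\le0\mid Y=y)
=\frac{\Ex e^{-|y-h(\tau)|}\mathbf 1_{\{\tau\le0\}}}{\Ex e^{-|y-h(\tau)|}}
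\ge\frac{\Ex e^{-|h(\tau)|}\mathbf 1_{\{\tau\le0\}}}{\Ex e^{|h(\tau)|}}
\ge\frac{\Pr(\tau\le0)^2}{(\Ex e^{|h(\tau)|})^2}\ge\frac1{64}.
\]
Also $\Pr(-1\le\xi\le0)\ge1/4$. So, given any positive value of $\tau$, the event $\{\tau'\le0,\ -1\le\xi\le0\}$ has probability at least $2^{-8}$. On this event the integrand is at least
\[
\tau\bigl(F(\xi+h(\tau))-F(\xi)\bigr)\ge\tau F(h(\tau)),
\]
as $F$ is concave on $[-1,\infty)$. Negative values of $\tau$ are treated symmetrically. Hence \eqref{eq:gain} yields $\Ex\tau F(\eta)\ge2^{-9}\sigma$.

\emph{The left-hand side.} By \eqref{eq:order}, $\Ex N(h(\tau))\le\sigma$. Since $N(a-b)\le4N(a)+4N(b)$, it follows that $\Ex N(\eta-\xi)\le8\sigma$. Moreover,
\[
D\bigl(\Law(\xi+a)\,\|\,\Law(\xi)\bigr)=\Ex|\xi+a|-\Ex|\xi|=|a|+e^{-|a|}-1\le N(a),
\]
so data processing and \eqref{eq:info} give $I(\tau;\eta)\le I(\tau;Y)\le\sigma$.

If $\psi(\tau)\le L$, then $w=0$ and $\varphi(\tau-w)=\tau F(h(\tau))$. Otherwise $|\tau|>1$, $|h(\tau)|=L$ and $\varphi(\tau-w)\le1$, while by \eqref{eq:order}
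\begin{equation}\label{eq:large}
\tau F(h(\tau))\ge L\vee|\tau|\ge1.
\end{equation}
Therefore $\Ex\varphi(\tau-w)\le\sigma$.

We are left with $I(\tau;w\mid\eta)\le H(w)$, which vanishes if $L=\infty$. For finite $L$ we have $4\le e+e^L\Pr(|h(\tau)|>1)$, whence $e^{-L}\le\Pr(|h(\tau)|>1)\le\sigma$. Apply \eqref{eq:entropy} on the integers with $f(k)=(L+|k|)\mathbf 1_{\{k\ne0\}}$. In view of \eqref{eq:large},
\[
H(w)\le\Ex(L+|w|)\mathbf 1_{\{w\ne0\}}+2e^{-L}\le4\sigma.
\]
In total, the left-hand side is at most $14\sigma\le K\,\Ex\tau F(\eta)$.
\end{proof}

We now turn to the setting of Theorem~\ref{thm:comparison}. Put $\Phi_\lambda(x)=\Phi(\lambda x)/\lambda$. Since $r_i^*\ge2$ and $\Phi$ is convex,
\begin{equation}\label{eq:scaling}
\Phi_{\theta\lambda}\le\theta\,\Phi_\lambda\quad\text{for }0<\theta\le1,
\qquad
\Phi_\lambda(x+y)\le\Phi_{2\lambda}(x)+\Phi_{2\lambda}(y).
\end{equation}
We let $F$ act on $\er^d$ coordinatewise, with parameter $r_i$ in the $i$th coordinate. Let $\mu$ be the law of the point at which $Z$ attains its maximum, with ties broken by a fixed ordering of $U$. For $\lambda>0$ define
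\begin{align*}
A(\lambda)&=\sup\bigl\{\Ex Z_u-\lambda^{-1}I(Z;u)\bigr\},\\
R(\lambda)&=\min\bigl\{\lambda^{-1}I(u;v)+\Ex\Phi_\lambda(u-v)\bigr\},\\
B(\lambda)&=\Ex\max_{x\in U}\bigl\{\langle F(\xi),x\rangle-\Phi_\lambda(x-u)\bigr\}.
\end{align*}
In all three lines $u$ and $v$ denote random points with law $\mu$. The supremum is over all couplings of $Z$ and $u$. The minimum is over all couplings of $u$ and $v$, and is attained by compactness. In the last line $\xi$ has iid exponential coordinates and is independent of $u$.

Fix $M=32K$. The next two lemmas bound the increments of $A$ by $R$, and $R$ by the increments of $B$.

\begin{lem}\label{lem:upper}
For every $\lambda>0$ we have $A(\lambda)\le A(\lambda/M)+MR(\lambda)$. Moreover, $A(\lambda)$ and $R(\lambda)$ tend to $0$ as $\lambda\to0$.
\end{lem}

\begin{proof}
Take any couplings $(Z,u)$ and $(u,v)$, and join them so that $Z$ and $v$ are conditionally independent given $u$. Then $I(Z;(u,v))=I(Z;u)$ and $I(Z;v)\le I(u;v)$. Apply \eqref{eq:gibbs} with $\nu=\Law(Z\mid u=x,v=y)$, $\nu'=\Law(Z)$ and $f=\lambda(Z_x-Z_y)$, and average over $(x,y)$. By \eqref{eq:increments} and \eqref{eq:info} we obtain
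\begin{equation}\label{eq:step}
\Ex Z_u-\lambda^{-1}I(Z;u)\le\Ex Z_v+\Ex\Phi_\lambda(u-v).
\end{equation}
Since $\Ex Z_v\le A(\lambda/M)+M\lambda^{-1}I(u;v)$, choosing $(u,v)$ optimal for $R(\lambda)$ proves the first claim.

If instead $v$ is independent of $u$, then $\Ex Z_v=0$ and $I(u;v)=0$. Hence the nonnegative numbers $A(\lambda)$ and $R(\lambda)$ are at most $\max_{x,y\in U}\Phi_\lambda(x-y)$, by \eqref{eq:step} and by definition respectively. This bound tends to $0$ by \eqref{eq:scaling}.
\end{proof}

\begin{lem}\label{lem:lower}
For every $\lambda>0$ we have
$R(M\lambda)\le\frac12R(\lambda)+4K\bigl(B(\lambda/M)-B(M^2\lambda)\bigr)$.
\end{lem}

\begin{proof}
Let $(u,v)$ be optimal for $R(\lambda)$, and let $\xi$ be a vector of iid exponential variables independent of $(u,v)$. For $i=1,\dots,d$ in turn, apply Lemma~\ref{lem:coupling} with parameter $r_i$ to $\tau=2M\lambda u_i$ and $\xi_i$, conditionally on the $\sigma$-field $\mathcal F_{i-1}$ generated by $v$ and $(\eta_j,w_j)_{j<i}$. Use fresh randomness at each step, and call the outcome $(\eta_i,w_i)$. This is legitimate because $\xi_i$ is independent of $(u,\mathcal F_{i-1})$ and the construction depends measurably on the law of $\tau$.

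Given $\mathcal F_{i-1}$, the variable $\eta_i$ is exponential. Therefore
\begin{equation}\label{eq:samelaw}
\Law(\eta,v)=\Law(\xi,u).
\end{equation}
Given $\mathcal F_{i-1}$ and $u_i$, the pair $(\eta_i,w_i)$ is independent of $u$. So we may average the conditional estimates and add them by the chain rule. With $a=\Ex\langle F(\eta),u\rangle$ this gives
\begin{equation}\label{eq:sum}
I\bigl(u;(\eta,w)\mid v\bigr)+\Ex\Phi(2M\lambda u-w)+\Ex\sum_iN(\eta_i-\xi_i)\le2KM\lambda a.
\end{equation}

First we bound $R(M\lambda)$ in terms of $a$. Let $u'$ be a conditionally independent copy of $u$ given $w$. Data processing and the convexity of the even function $\Phi$ show that
\[
I(u;u')\le I(u;v)+I\bigl(u;(\eta,w)\mid v\bigr),\qquad
\Ex\Phi\bigl(M\lambda(u-u')\bigr)\le\Ex\Phi(2M\lambda u-w).
\]
As $u'$ has law $\mu$ and $I(u;v)\le\lambda R(\lambda)$, estimate \eqref{eq:sum} implies
\begin{equation}\label{eq:Rbya}
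R(M\lambda)\le R(\lambda)/M+2Ka.
\end{equation}

Next we bound $a$. Let $z=z(\xi,u)\in U$ attain the maximum in the definition of $B(M^2\lambda)$. By \eqref{eq:samelaw},
\[
B(\lambda/M)\ge\Ex\bigl[\langle F(\eta),z\rangle-\Phi_{\lambda/M}(z-v)\bigr].
\]
Subtracting $B(M^2\lambda)$ and using $\Ex\langle F(\xi),u\rangle=0$, we get
\begin{equation}\label{eq:difference}
B(\lambda/M)-B(M^2\lambda)\ge a+\Ex\bigl[\langle F(\eta)-F(\xi),z-u\rangle+\Phi_{M^2\lambda}(z-u)-\Phi_{\lambda/M}(z-v)\bigr].
\end{equation}
Inequality \eqref{eq:young} with $x=M^2\lambda(z_i-u_i)/4$, together with \eqref{eq:scaling}, gives
\[
|\langle F(\eta)-F(\xi),z-u\rangle|\le\frac12\Phi_{M^2\lambda}(z-u)+\frac8{M^2\lambda}\sum_iN(\eta_i-\xi_i).
\]
By \eqref{eq:sum} the last term has mean at most $16Ka/M=a/2$. From \eqref{eq:scaling} we also have
\[
\Phi_{\lambda/M}(z-v)\le\frac12\Phi_{M^2\lambda}(z-u)+\frac2M\Phi_\lambda(u-v).
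\]
When these two bounds are inserted in \eqref{eq:difference}, the terms containing $z$ cancel, leaving
\[
B(\lambda/M)-B(M^2\lambda)\ge a/2-2R(\lambda)/M.
\]
Combined with \eqref{eq:Rbya}, this proves the lemma, since $(1+8K)/M\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $W=\Ex\max_{x\in U}\sum_iX_ix_i$. We may realize $X_i$ as $\sgn(\xi_i)|\xi_i|^{1/r_i}$, so the contraction principle gives $B(\lambda)\le W$. The choice $x=u$ shows that $B(\lambda)\ge0$.

Fix $\lambda_0>0$ and put $\lambda_k=M^k\lambda_0$. Sum the inequality of Lemma~\ref{lem:lower} over $\lambda=\lambda_0,\dots,\lambda_{l-1}$. The differences of $B$ telescope to at most $3W$, so after rearranging,
\[
\sum_{k=1}^lR(\lambda_k)\le R(\lambda_0)+24KW.
\]
The maximizer of $Z$ is admissible in the definition of $A$, and its entropy is at most the logarithm of the cardinality $\#U$. Hence Lemma~\ref{lem:upper} yields
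\[
\Ex\max_{x\in U}Z_x-\frac{\ln\#U}{\lambda_l}\le A(\lambda_l)\le A(\lambda_0)+MR(\lambda_0)+24KMW.
\]
Letting $l\to\infty$ and then $\lambda_0\to0$, we conclude that $\Ex\max_{x\in U}Z_x\le24KMW$.
\end{proof}

\end{document}
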